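\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\NA}{\nabla_{\mathbf A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Solitary states of surface superconductivity]{Solitary States and Vortex Rows in Surface Superconductivity}
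\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Ginzburg-Landau equation on a half-plane that describes the boundary layer of a type-II superconductor between the second and third critical fields. A conjecture going back to X.-B.~Pan asserts that its bounded solutions are one-dimensional. We prove that this is false for every field in this range, even among solutions which carry no net current and converge to the ground state at both ends of the boundary. Such solitary solutions exist, and there is one of least excess energy. We also construct solutions with periodic modulus of any large period, and rows of vortices at any prescribed distance from the boundary. In the opposite direction, we show that a solution without net current which stays uniformly close to the ground states is itself a ground state.
\end{abstract}

\maketitle

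\section{Introduction}

\subsection{The surface superconducting state}
In the Ginzburg-Landau (GL) theory, a superconductor is described by a complex order parameter $\psi$, and $|\psi|^2$ is the local density of superconducting electrons. Consider a long cylindrical sample with GL parameter $\kappa\gg1$, placed in an axial magnetic field of strength $H$. When $H$ passes the second critical field $H_{C_2}\approx\kappa$, the vortex lattice disappears and the interior becomes normal. Saint-James and de Gennes \cite{SJdG} discovered that a thin superconducting sheath survives along the boundary, up to a third critical field $H_{C_3}\approx\kappa/\Theta_0$, where $\Theta_0\approx0.59$. The mathematical theory of this regime is presented in \cite{FH}.

The sheath has thickness of order $(\kappa H)^{-1/2}$. On this scale the boundary is flat and the field is constant. One is led, see \cite{P02}, to the following problem on $\R^2_+=\{(s,t): t>0\}$:
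\begin{equation}\label{GL}
\left\{\begin{aligned}
-(\partial_s-it)^2\psi-\partial_t^2\psi&=b(1-|\psi|^2)\psi&&\text{in }\R^2_+,\\
\partial_t\psi&=0&&\text{on }\{t=0\}.
\end{aligned}\right.
\end{equation}
Here $b$ is the limit of $\kappa/H$. Throughout the paper $b\in(\Theta_0,1)$ is fixed, and a \emph{bounded solution} is a solution of \eqref{GL} in $C^2(\overline{\R^2_+})\cap L^\infty(\R^2_+)$.

\subsection{Objective of the paper}
Problem \eqref{GL} has solutions of the form $e^{i\xi s}f(t)$. The expectation that it has no other bounded solutions goes back to Pan \cite{P02}; see also the discussions in \cite{A04,AH07}. We state it in a weak form, which does not prescribe the frequency $\xi$.

\begin{conj}\label{conj}
Let $\Theta_0<b<1$. If $\psi$ is a bounded solution of \eqref{GL}, then $|\psi|$ does not depend on $s$.
\end{conj}

Every blow-up limit of GL critical points at the boundary is a bounded solution. The conjecture would therefore give a locally uniform sheath, with no use of minimality.

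For \emph{minimizers} the uniformity of the sheath, also conjectured in \cite{P02}, is now a theorem. Almog and Helffer \cite{AH07} obtained a weak form of it near $H_{C_3}$, and the range of fields was enlarged in \cite{FHP11}. Correggi and Rougerie \cite{CR14,CR16} then proved it for all $b\in(\Theta_0,1)$. These works compare energies and do not classify the solutions of \eqref{GL}. Almog \cite{A04} found solutions bifurcating from the one-dimensional state, but for fields below $H_{C_2}$.

There is a reason to doubt Conjecture~\ref{conj}. The GL equation for a thin wire is an integrable ordinary differential equation. It has modulated solutions, among them the phase-slip saddle of Langer and Ambegaokar \cite{LA67}; see also \cite{KZ85}. The sheath formally behaves like a wire when $b$ is close to $\Theta_0$, but there is no such reduction for general $b$. Our purpose is to disprove the conjecture in the whole range $\Theta_0<b<1$, and to show that it cannot be repaired by prescribing the current or the behavior at infinity.

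\subsection{The $1$D surface energy}
We write $\NA=(\partial_s-it,\partial_t)$. For an interval $I\subset\R$ we set
\[
\mathcal G(\psi;I)=\int_{I\times\R_+}\Big(|\NA\psi|^2-b|\psi|^2+\frac b2|\psi|^4\Big)\dd s\dd t .
\]
The one-dimensional surface energy is
\begin{equation}\label{E0}
E_0=\inf_{\xi\in\R}\ \inf_{h}\int_0^\infty\Big(|h'|^2+(t-\xi)^2|h|^2-b|h|^2+\frac b2|h|^4\Big)\dd t .
\end{equation}
It is attained at a pair $(\xi_0,f)$ with $f>0$ (see Lemma~\ref{lem:1D}), which we fix. We put
\[
\psi_0(s,t)=e^{i\xi_0s}f(t),
\]
and call the functions $c\psi_0$, with $c\in\C$ and $|c|=1$, the \emph{ground states}.

Bounded solutions decay exponentially in $t$ (Lemma~\ref{lem:apriori}). The equation then shows that the \emph{net current}
\[
\mathcal I(\psi)=\int_0^\infty\im\big(\overline\psi\,(\partial_s-it)\psi\big)\dd t
\]
is independent of $s$. It vanishes for the ground states.

\begin{defn}
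A \emph{solitary solution} is a bounded solution $\psi$, not a ground state, for which there are constants $c_\pm$ of modulus one such that
\begin{equation}\label{asym}
\sup_{t\ge0}|\psi(s,t)-c_\pm\psi_0(s,t)|\longrightarrow0\qquad\text{as }s\to\pm\infty .
\end{equation}
Its \emph{excess energy} is $\cE(\psi)=\lim_{R\to\infty}\big(\mathcal G(\psi;(-R,R))-2RE_0\big)$.
\end{defn}

\subsection{Statement of the results}
Our main result is the following.

\begin{thm}\label{thm:sol}
For every $b\in(\Theta_0,1)$, problem \eqref{GL} has a solitary solution. Every solitary solution $\psi$ has the following properties.
\begin{enumerate}
\item The net current vanishes, and the convergence in \eqref{asym} is exponential.
\item The excess energy exists, and $0<\cE(\psi)<\infty$.
\item The modulus $|\psi|$ depends on $s$.
\end{enumerate}
Moreover, the infimum of $\cE$ over all solitary solutions is attained.
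\end{thm}

Thus Conjecture~\ref{conj} fails for every $b$, and it fails for solutions having the optimal energy $E_0$ per unit length. We obtain solitary solutions as limits of the following ones.

\begin{thm}\label{thm:per}
There are constants $T_0,c,C>0$, depending only on $b$, such that for every $T\ge T_0$ there is a bounded solution $\psi$ with $\mathcal I(\psi)=0$, whose modulus is $T$-periodic in $s$ and not independent of $s$, and which satisfies
\[
c\le\mathcal G(\psi;(0,T))-TE_0\le C .
\]
\end{thm}

Theorems~\ref{thm:sol} and~\ref{thm:per} are proved in Section~\ref{sec:MP}. They rely on a rigidity result, proved in Section~\ref{sec:near}, which shows that Conjecture~\ref{conj} does hold near the ground states when there is no net current.

\begin{thm}\label{thm:rig}
There is $\varepsilon_0=\varepsilon_0(b)>0$ such that every bounded solution $\psi$ with $\mathcal I(\psi)=0$ and
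\[
\sup_{s\in\R}\ \min_{|c|=1}\|\psi(s,\cdot)-cf\|_{L^2(\R_+)}\le\varepsilon_0
\]
is a ground state.
\end{thm}

Finally, in Section~\ref{sec:rows} we construct small solutions with vortices. For $t_0=0$, their density vanishes periodically on the boundary itself.

\begin{thm}\label{thm:rows}
Let $b\in(\Theta_0,1)$ and $t_0\ge0$. There are bounded solutions $\psi$, of arbitrarily small supremum norm, such that $|\psi|$ is periodic in $s$, $\psi(0,t_0)=0$ and $\psi(\cdot,t_0)\not\equiv0$. If $t_0>0$, then $(0,t_0)$ is an isolated zero of degree $\pm1$.
\end{thm}

\begin{rem}
These results concern critical points and are consistent with the theorems of \cite{CR14,CR16} on minimizers. We make no claim about the stability of the new solutions, nor about the zeros of the solitary ones. By adding a variable on which nothing depends, one obtains the same counterexamples in a three-dimensional half-space with a magnetic field tangent to the boundary.
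\end{rem}

Let us describe the proof of Theorem~\ref{thm:sol}. A mountain pass argument on a periodic cell may simply return another solution $e^{i\xi s}h(t)$, with $\xi$ close to $\xi_0$. To avoid this we let the Floquet phase of the cell be one of the unknowns, which forces the net current to vanish. The main difficulty is then to prevent the excess energy from spreading out as the period tends to infinity. This is done with an exact identity (Lemma~\ref{lem:identity}), in which the condition $\mathcal I=0$ makes all error terms cubic. The coercivity needed in both steps is derived from the energy decoupling of Lassoued and Mironescu \cite{LM99} and the cost function of Correggi and Rougerie \cite{CR14}.

\section{The linear problem}\label{sec:lin}

We denote by $\|\cdot\|$ the norm of $L^2(\R_+)$. Integrals written without a differential are taken over $t\in\R_+$. Unless otherwise stated, the positive constants $c$ and $C$ depend only on $b$.

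We first recall two known results. For the first one see \cite{DH93} and \cite[Section 3.2]{FH}, and for the second one \cite{P02} and \cite[Section 14.2]{FH}.

\begin{lem}\label{lem:dG}
Let $\mu(\xi)$ be the lowest eigenvalue of $H(\xi)=-\partial_t^2+(t-\xi)^2$ on $\R_+$ with Neumann condition. It is simple, it has a positive eigenfunction, and the second eigenvalue is larger than $1$. The function $\mu$ is smooth, with $\mu(-\infty)=+\infty$ and $\mu(+\infty)=1$. It has a unique critical point, at which it takes its minimal value $\Theta_0$.
\end{lem}

\begin{lem}\label{lem:1D}
The infimum \eqref{E0} is attained at a pair $(\xi_0,f)$ with $0<f\le1$. The functions $f$ and $f'$ decay exponentially. With $a(t)=\xi_0-t$, we have
\begin{equation}\label{ode}
-f''+a^2f=b(1-f^2)f,\qquad f'(0)=0,\qquad\int af^2=0,
\end{equation}
and $E_0=-\frac b2\int f^4$.
\end{lem}

We put $N=\int f^2$. For $k\in\R$ and $h\in H^1(\R_+)$ with $th\in L^2(\R_+)$, let
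\begin{gather*}
Q_k(h)=\int|h'|^2+(k+a)^2|h|^2,\qquad\|h\|_k^2=Q_k(h)+\|h\|^2,\\
\fh_k(h)=Q_k(h)-b\int(1-f^2)|h|^2 .
\end{gather*}

\begin{lem}\label{lem:fiber}
Write $h=mf+\phi$, with $m\in\C$ and $\int f\phi=0$. For all $k\in\R$,
\begin{align}
Q_k(h)-b\|h\|^2&\ge c\|h\|_k^2-C\int_0^1|h|^2\dd t,\label{garding}\\
\fh_k(h)&\ge c\big(k^2|m|^2+\|\phi\|_k^2\big).\label{fiber}
\end{align}
\end{lem}

\begin{proof}
Extend $\min(t,1)h$ by zero to $\R$, where the harmonic oscillator is bounded below by $1$. For every $\epsilon>0$ this gives
\[
\|h\|^2\le(1+\epsilon)Q_k(h)+C_\epsilon\int_0^1|h|^2\dd t .
\]
Choosing $\epsilon$ with $b(1+\epsilon)<1$, we obtain \eqref{garding}.

Following \cite{CR14}, let $F(t)=-2\int_0^taf^2\dd t'$ and $K=f^2+F$. By \eqref{ode}, $F(0)=F(\infty)=0$. As $F'$ changes sign once, from negative to positive, we have $F\le0$. Moreover
\[
K''=2(f'-af)^2+2(1-b+bf^2)f^2>0,\qquad K(\infty)=0,
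\]
so that $K>0$ on $[0,\infty)$. Let $h=fv$ have bounded support. Using \eqref{ode} and integrating by parts,
\begin{align*}
\fh_k(h)&=\int f^2\big(|v'|^2+k^2|v|^2\big)+2k\int F\re(\overline vv')\\
&\ge\int K\big(|v'|^2+k^2|v|^2\big)\ge c\int_0^1\big(|v'|^2+k^2|v|^2\big)\dd t .
\end{align*}
By density, the inequality between the first and last terms holds for all $h$. In particular $\fh_k\ge0$.

Set $\tilde m=\int_0^1v\dd t$ and $\tilde\phi=h-\tilde mf$. By the Poincar\'e inequality,
\[
k^2|\tilde m|^2+\int_0^1|\tilde\phi|^2\dd t\le C\fh_k(h).
\]
Since $\fh_k(f)=Nk^2$ and $\fh_k\ge0$, we get $\fh_k(\tilde\phi)\le2\fh_k(h)+2Nk^2|\tilde m|^2\le C\fh_k(h)$. Now \eqref{garding} yields $\|\tilde\phi\|_k^2\le C\fh_k(h)$.

Finally $N(m-\tilde m)=\int f\tilde\phi$, and writing $k=(k+a)-a$ we find
\[
(1+k^2)|m-\tilde m|^2\le C\|\tilde\phi\|_k^2 .
\]
As $\phi=\tilde\phi-(m-\tilde m)f$ and $\|f\|_k^2\le C(1+k^2)$, this proves \eqref{fiber}.
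\end{proof}

\begin{nota}
To a function $\psi$ we associate $u=e^{-i\xi_0s}\psi$, and we apply the terminology of the introduction to $u$ as well. Let $\D=\partial_s+ia$. For each $s$ we decompose
\[
u(s,t)=m(s)f(t)+\phi(s,t),\qquad\int f\phi=0 .
\]
We shall use the following functions of $s$:
\begin{gather*}
g=\int af\phi=\int afu,\qquad d^2=\min_{|c|=1}\|u-cf\|^2=N(1-|m|)^2+\|\phi\|^2,\\
\fn=|m'|^2+d^2+\|\D\phi\|^2+\|\partial_t\phi\|^2,\qquad\fv=\frac b2\int(|u|^2-f^2)^2,\\
\fq[u,w]=\re\int\Big(\D u\,\overline{\D w}+\partial_tu\,\overline{\partial_tw}-b(1-f^2)u\overline w\Big),\qquad\fq[u]=\fq[u,u].
\end{gather*}
For a scalar function $p(s)$ we also set
\[
\fp[p,\phi]=N|p|^2+4\re(i\overline pg)+\fq[\phi].
\]
We say that $u$ has \emph{finite magnetic norm} on a set if $u$, $\D u$ and $\partial_tu$ are square integrable there.
\end{nota}

With this notation,
\begin{equation}\label{split}
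\mathcal G(\psi;I)-|I|E_0=\int_I\big(\fq[u]+\fv\big)\dd s .
\end{equation}
Since $f\le1$, we have $f^2\big||m|-1\big|\le|\phi|+\big||u|^2-f^2\big|$. Hence, for every $s$,
\begin{equation}\label{dist}
d^2\le C\big(\fv+\|\phi\|^2\big).
\end{equation}

\begin{prop}\label{prop:coer}
\begin{enumerate}
\item Suppose that $u(s+T,t)=e^{i\vartheta}u(s,t)$ for some $T>0$ and $\vartheta\in\R$, and that $u$ has finite magnetic norm on $(0,T)\times\R_+$. Then
\begin{equation}\label{coerper}
\int_0^T\big(\fq[u]+\fv\big)\dd s\ge c\int_0^T\fn\dd s .
\end{equation}
\item Let $p\in L^2(\R)$, and let $\phi$ have finite magnetic norm on $\R^2_+$ and satisfy $\int f\phi=0$ for a.e.\ $s$. Then
\begin{equation}\label{coerline}
\int_\R\fp[p,\phi]\dd s\ge c\int_\R\big(|p|^2+\|\phi\|^2+\|\D\phi\|^2+\|\partial_t\phi\|^2\big)\dd s .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For (1), expand $u=\sum e^{iks}h_k(t)$, where $k$ runs over $(\vartheta+2\pi\Z)/T$. Then $\int_0^T\fq[u]\dd s=T\sum\fh_k(h_k)$, and we apply \eqref{fiber} and \eqref{dist}.

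For (2), note that by \eqref{ode}, whenever $\int f\phi=0$,
\[
\fh_k(mf+\phi)=Nk^2|m|^2+4k\re\Big(\overline m\int af\phi\Big)+\fh_k(\phi).
\]
By Plancherel's theorem in $s$, the left side of \eqref{coerline} is therefore equal to
\[
\int_\R\fh_k\Big(\frac{\hat p(k)}{ik}f+\hat\phi(k,\cdot)\Big)\dd k ,
\]
and we apply \eqref{fiber} again.
\end{proof}

\begin{lem}\label{lem:polar}
Let $u$ be smooth and, together with its derivatives, exponentially decaying in $t$. Let $\zeta(s)$ be smooth. Then
\begin{align}
\fq[u,\zeta f]&=\re\big\{\overline{\zeta'}(Nm'+2ig)\big\}+\im(\overline\zeta g)',\label{polar}\\
\fq[u]&=\fp[m',\phi]+2\im(\overline mg)'.\label{qp}
\end{align}
\end{lem}

\begin{proof}
By \eqref{ode}, $\int\big(f'\partial_tu-b(1-f^2)fu\big)=-\int a^2fu$. Hence
\[
\fq[u,\zeta f]=\re\big\{\overline{\zeta'}(Nm'+ig)-i\overline\zeta g'\big\},
\]
which is \eqref{polar}. In particular $\fq[mf]=N|m'|^2$. Then \eqref{qp} follows from $\fq[u]=\fq[\phi]+2\fq[u,mf]-\fq[mf]$.
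\end{proof}

\section{Solutions close to the ground states}\label{sec:near}

\subsection{A priori estimates}
The following lemma is standard. We include the proof because we need the constants to be uniform.

\begin{lem}\label{lem:apriori}
Every bounded solution is smooth, satisfies $|u|\le1$, and obeys
\[
|\partial^\alpha u(s,t)|\le Ce^{-ct}\qquad\text{for }|\alpha|\le3 .
\]
In particular $\fn\le C$, and $d$ is Lipschitz with constant at most $C$.
\end{lem}

\begin{proof}
The function $\rho=|\psi|^2$, reflected evenly across $t=0$, is of class $C^2$ and satisfies $\Delta\rho\ge2b\rho(\rho-1)$ on $\R^2$. Thus, for $\epsilon>0$, the function $\rho-1-\epsilon(\cosh\sqrt b\,s+\cosh\sqrt b\,t)$ has no positive maximum. It follows that $\rho\le1$.

The differential equation is invariant under $\psi\mapsto e^{-it_0s}\psi(s_0+s,t_0+t)$. Local elliptic estimates therefore bound the covariant derivatives of $\psi$ on any unit square by the $L^2$ norm of $\psi$ on a slightly larger square, with uniform constants.

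Let $4\delta^2=1-b$, $n\ge1$, and
\[
\chi=\min(t,1)\exp\big(\delta(n-|t-n|)-\delta|s-s_0|\big).
\]
Since $\chi\psi$ vanishes on the boundary, the lowest Landau level bound and \eqref{GL} give
\[
\iint\chi^2|\psi|^2\le\iint|\NA(\chi\psi)|^2\le\iint\big(b\chi^2+|\nabla\chi|^2\big)|\psi|^2 .
\]
For $t>1$ we have $|\nabla\chi|^2=\frac{1-b}2\chi^2$. Hence $\iint\chi^2|\psi|^2\le C$, uniformly in $n$ and $s_0$. We let $n\to\infty$ and use the elliptic estimates. The powers of $t$ that arise in passing to ordinary derivatives are absorbed in the exponential.
\end{proof}

\begin{rem}\label{rem:reg}
The same invariance and the usual elliptic bootstrap show that a weak solution of \eqref{GL} whose magnetic norm on unit squares is uniformly bounded is a bounded solution.
\end{rem}

\subsection{An identity for solutions without net current}

\begin{lem}\label{lem:identity}
Let $u$ be a bounded solution with $\mathcal I=0$. On an interval where $m\ne0$, write $m=re^{i\theta}$ with $r>0$, and set
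\[
w=u-e^{i\theta}f,\qquad J=\im\int\overline\phi\,\D\phi,\qquad B=\tfrac12(d^2)'+2(1-r)\im(e^{-i\theta}g).
\]
Then $\|w\|=d$, and
\begin{equation}\label{identity}
\fp[m',\phi]+\fv=B'-\frac{\theta'J}r+\frac b2\int(f^2-|u|^2)|w|^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $w=(r-1)e^{i\theta}f+\phi$, so $\|w\|=d$. The equation reads
\begin{equation}\label{equ}
-\D^2u-\partial_t^2u-b(1-f^2)u=b(f^2-|u|^2)u .
\end{equation}
We multiply by $\overline w$, take real parts and integrate in $t$. Since $2\re(u\overline w)=|u|^2-f^2+|w|^2$, we find
\begin{equation}\label{id1}
\fq[u,w]+\fv=\Big(\re\int\overline w\,\D u\Big)'+\frac b2\int(f^2-|u|^2)|w|^2 .
\end{equation}
From $\int f\,\D u=Nm'+ig$ and $\int\overline\phi\,\D u=im\overline g+\int\overline\phi\,\D\phi$ we get
\begin{equation}\label{id2}
\re\int\overline w\,\D u=\tfrac12(d^2)'+\im(e^{-i\theta}g).
\end{equation}
Next, the net current is
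\[
0=\im\int\overline u\,\D u=r\big(Nr\theta'+2\re(e^{-i\theta}g)\big)+J .
\]
Hence \eqref{polar}, with $\zeta=e^{i\theta}$, becomes
\begin{align*}
\fq[u,e^{i\theta}f]&=\theta'\big(Nr\theta'+2\re(e^{-i\theta}g)\big)+\im(e^{-i\theta}g)'\\
&=-\frac{\theta'J}r+\im(e^{-i\theta}g)'.
\end{align*}
It remains to insert this, \eqref{qp} and \eqref{id2} in \eqref{id1}, using $\fq[u,w]=\fq[u]-\fq[u,e^{i\theta}f]$.
\end{proof}

\begin{prop}\label{prop:cacc}
There are $\varepsilon_0,C_0>0$, depending only on $b$, with the following property. Let $u$ be a bounded solution with $\mathcal I=0$, and let $\chi\in H^1(\R)$ be a non-negative Lipschitz function such that $d\le\varepsilon_0$ on its support. Then
\begin{equation}\label{cacc}
\int_\R\chi^2\fn\dd s\le C_0\int_\R\chi'^2\fn\dd s .
\end{equation}
\end{prop}

\begin{proof}
Take $\varepsilon_0\le\min(1,\sqrt N/2)$, so that $r\ge\frac12$ on the support of $\chi$. There we have
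\[
|B|\le C\fn,\qquad\Big|\frac{\theta'J}r\Big|\le4|m'|\,\|\phi\|\,\|\D\phi\|\le2\varepsilon_0\fn .
\]
By Lemma~\ref{lem:apriori}, $\sup_t|w|^2\le2\|w\|\,\|\partial_tw\|\le C\varepsilon_0$. Since $\big|f^2-|u|^2\big|\le2|w|$, the last term of \eqref{identity} is at most $C\varepsilon_0^{1/2}\fn$ in modulus. Multiplying \eqref{identity} by $\chi^2$ and integrating by parts, we obtain
\begin{equation}\label{c1}
\int_\R\chi^2\big(\fp[m',\phi]+\fv\big)\dd s\le C\int_\R\big(\chi|\chi'|+\varepsilon_0^{1/2}\chi^2\big)\fn\dd s .
\end{equation}
On the other hand,
\[
\fp[\chi m',\chi\phi]=\chi^2\fp[m',\phi]+2\chi\chi'\re\int\overline\phi\,\D\phi+\chi'^2\|\phi\|^2 .
\]
We apply \eqref{coerline} to the pair $(\chi m',\chi\phi)$ and use \eqref{dist}. This gives
\begin{equation}\label{c2}
c\int_\R\chi^2\fn\dd s\le\int_\R\chi^2\big(\fp[m',\phi]+\fv\big)\dd s+C\int_\R\big(\chi|\chi'|+\chi'^2\big)\fn\dd s .
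\end{equation}
All the integrals are finite, because $\fn$ is bounded. For $\varepsilon_0$ small, \eqref{cacc} follows from \eqref{c1}, \eqref{c2} and Young's inequality.
\end{proof}

We fix this value of $\varepsilon_0$, and define $\gamma>0$ by $C_0\gamma^2=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:rig}]
The assumption means that $d\le\varepsilon_0$ on $\R$. With $\chi=e^{-\gamma|s|}$, \eqref{cacc} gives $\fn\equiv0$. Hence $\phi=0$, and $m$ is a constant of modulus one.
\end{proof}

\subsection{Properties of solitary solutions}

\begin{lem}\label{lem:decay}
Let $u$ be a bounded solution with $\mathcal I=0$, and assume that $d(s)\to0$ as $|s|\to\infty$. Then $\int_\R e^{2\gamma|s|}\fn\dd s<\infty$, and \eqref{asym} holds at an exponential rate.
\end{lem}

\begin{proof}
In this proof the constants may depend on $u$. Choose $S$ such that $d\le\varepsilon_0$ on $[S,\infty)$. For $n>S+1$ let
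\[
\chi=\min\{1,(s-S)_+\}\,e^{\gamma(n-|s-n|)} .
\]
On $(S+1,\infty)$ we have $C_0\chi'^2=\frac12\chi^2$, and on $(S,S+1)$ the function $\chi$ does not depend on $n$. By \eqref{cacc}, $\int\chi^2\fn\dd s$ is bounded independently of $n$. Hence $\int_S^\infty e^{2\gamma s}\fn\dd s<\infty$.

It follows that $|m(s)-c_+|\le Ce^{-\gamma s}$ for a constant $c_+$, which has modulus one because $d\to0$. Therefore
\[
\int_s^\infty\|u-c_+f\|^2\dd s'\le Ce^{-2\gamma s}.
\]
As $u-c_+f$ is Lipschitz on $\R^2_+$, this implies $\sup_t|u-c_+f|\le Ce^{-\gamma s/2}$. The argument for $s\to-\infty$ is the same.
\end{proof}

\begin{lem}\label{lem:props}
Every solitary solution has properties {\rm(1)--(3)} of Theorem~\ref{thm:sol}. Moreover,
\begin{equation}\label{excess}
\cE(\psi)=\int_\R\big(\fp[m',\phi]+\fv\big)\dd s\ge c\int_\R\fn\dd s .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{asym}, Lemma~\ref{lem:apriori} and interpolation, $u(s,\cdot)\to c_\pm f$ and $\partial_su(s,\cdot)\to0$ as $s\to\pm\infty$, with a uniform exponential bound in $t$. Hence $d\to0$ and $\mathcal I=\int af^2=0$. Lemma~\ref{lem:decay} now gives (1), and shows that $\fn$ is integrable.

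We have $|\fp[m',\phi]|+\fv\le C\fn$, and $g\to0$ at infinity. Thus \eqref{split} and \eqref{qp} show that $\cE(\psi)$ exists and give the equality in \eqref{excess}. The inequality follows from \eqref{coerline} and \eqref{dist}. Since $u$ is not a ground state, $\fn\not\equiv0$, and (2) is proved.

Suppose that $|u|$ is independent of $s$. Then $|u|=f$ by \eqref{asym}, so that $\fv=0$ and the right side of \eqref{equ} vanishes. Multiplying \eqref{equ} by $\overline u$, we get $\fq[u]=\frac12(\|u\|^2)''=0$. By \eqref{split}, $\cE(\psi)=0$, which contradicts (2).
\end{proof}

\begin{lem}\label{lem:compact}
Let $u_j$ be bounded solutions with zero net current, and let $d_j$, $\fn_j$ be the associated functions. Assume that, for some $R_j\to\infty$,
\[
d_j(0)\ge\varepsilon_0,\qquad\sup_j\int_{-R_j}^{R_j}\fn_j\dd s<\infty .
\]
Then a subsequence converges in $C^2_{\rm loc}(\overline{\R^2_+})$ to a solitary solution.
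\end{lem}

\begin{proof}
By Lemma~\ref{lem:apriori}, a subsequence converges in $C^2_{\rm loc}$ to a bounded solution $u$, with uniform exponential decay in $t$. Hence $\mathcal I=0$, $d(0)\ge\varepsilon_0$ and $\int_\R\fn\dd s<\infty$ for the limit. In particular $u$ is not a ground state. The function $d$ is Lipschitz and square integrable, so it tends to zero at infinity. We conclude by Lemma~\ref{lem:decay}.
\end{proof}

\section{Periodic and solitary solutions}\label{sec:MP}

\subsection{A variational problem with free Floquet phase}
Let $T=2L\ge2$. Let $\cH$ be the real Hilbert space of complex functions with finite magnetic norm on $(0,L)\times\R_+$. Its elements have traces in $L^2(\R_+)$ at $s=0$ and $s=L$, and $\cH\subset L^4$ by the diamagnetic inequality. We define
\[
\cM=\big\{(z,u)\in\C\times\cH:\ |z|=1,\ u(0,\cdot)\text{ is real},\ \overline z\,u(L,\cdot)\text{ is real}\big\}.
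\]
Let $Y\subset\cH$ be the closed subspace of functions having real traces at both ends. Then $\cM$ is parametrized by
\[
\R\times Y\ni(\alpha,y)\longmapsto(e^{i\alpha},e^{i\alpha s/L}y).
\]
It is a smooth closed submanifold of $\C\times\cH$, and so it is complete for the induced Riemannian metric. On $\cM$ we consider the $C^1$ functional
\[
\cE_L(z,u)=\int_0^L\big(\fq[u]+\fv\big)\dd s .
\]

If $(z,u)\in\cM$, we extend $u$ to $\R^2_+$ by the rules
\begin{equation}\label{ext}
u(-s,t)=\overline{u(s,t)},\qquad u(s+T,t)=z^2u(s,t).
\end{equation}
The conditions defining $\cM$ say exactly that the traces match at $s=0$ and $s=L$. The functions $\fq[u]$, $\fv$ and $\fn$ of the extension are even and $T$-periodic. Hence \eqref{coerper} gives
\begin{equation}\label{coerM}
\cE_L(z,u)\ge c\int_0^L\fn\dd s ,
\end{equation}
with $c$ independent of $L$.

\begin{lem}\label{lem:crit}
If $(z,u)$ is a critical point of $\cE_L$, then the extension \eqref{ext} is a bounded solution with $\mathcal I=0$.
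\end{lem}

\begin{proof}
Consider test functions $\eta$ satisfying the second condition in \eqref{ext}. The involution $\eta\mapsto\overline{\eta(-s,t)}$ acts on them, fixes $u$, and preserves the energy on $(-L,L)\times\R_+$. So the first variation of this energy at $u$ vanishes on the functions that are odd under the involution. It also vanishes on the even ones, because their restrictions give tangent vectors $(0,\eta)$ to $\cM$. After periodizing compactly supported test functions, we see that $u$ is a weak solution. By Remark~\ref{rem:reg} it is a bounded solution.

Finally, differentiating along the curve $\alpha\mapsto(e^{i\alpha}z,e^{i\alpha s/L}u)$ at $\alpha=0$, we get
\[
0=\frac2L\int_0^L\Big(\im\int\overline u\,\D u\Big)\dd s=2\mathcal I .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:PS}
The functional $\cE_L$ satisfies the Palais-Smale condition on $\cM$.
\end{lem}

\begin{proof}
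Let $(e^{i\alpha_n},u_n)$ be a Palais-Smale sequence, with $|\alpha_n|\le\pi$. By \eqref{coerM}, $(u_n)$ is bounded in $\cH$. We may assume that $\alpha_n\to\alpha$ and $u_n\rightharpoonup u$. Then $(e^{i\alpha},u)\in\cM$, since $Y$ is weakly closed. Put
\[
\tilde u_n=e^{i(\alpha_n-\alpha)s/L}u,\qquad\eta_n=u_n-\tilde u_n .
\]
Then $\tilde u_n\to u$ strongly, $\eta_n\rightharpoonup0$, and $(0,\eta_n)$ is tangent to $\cM$ at $(e^{i\alpha_n},u_n)$. Regarding $\cE_L$ as a functional on $\cH$, we deduce that
\[
\big(\cE_L'(u_n)-\cE_L'(\tilde u_n)\big)[\eta_n]\longrightarrow0 .
\]
Up to a constant, the integrand of $\cE_L$ is $|\D u|^2+|\partial_tu|^2-b|u|^2+\frac b2|u|^4$. The last term is convex, so
\[
\limsup_{n\to\infty}\int_0^L\big(\|\D\eta_n\|^2+\|\partial_t\eta_n\|^2-b\|\eta_n\|^2\big)\dd s\le0 .
\]
We extend $\eta_n$ by \eqref{ext}, with $z=e^{i\alpha_n}$, and apply \eqref{garding} to each Fourier coefficient. This yields
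\[
c\|\eta_n\|_\cH^2\le C\int_0^L\!\!\int_0^1|\eta_n|^2\dd t\dd s+o(1).
\]
The right side tends to zero by Rellich's theorem.
\end{proof}

We use the mountain pass theorem in the following form, see \cite{Pal66} and \cite[Chapter II]{Str}. Let a $C^1$ functional on a complete Riemannian Hilbert manifold satisfy the Palais-Smale condition, and let two points be joined by a path. If the infimum, over all such paths, of the maximum of the functional exceeds its values at both points, then this infimum is a critical value.

\begin{prop}\label{prop:MP}
There is $c_1=c_1(b)>0$ such that, for every $L\ge1$, the functional $\cE_L$ has a critical value in $[c_1,N+|E_0|]$.
\end{prop}

\begin{proof}
The functional vanishes at the points $(1,f)$ and $(-1,-f)$. They are joined by the path $(e^{i\pi\tau},m_\tau f)$, $0\le\tau\le1$, where
\[
m_\tau(s)=\cos\pi\tau+i\min(s,1)\sin\pi\tau .
\]
For $s\ge1$, $m_\tau$ is a constant of modulus one. Along this path, therefore,
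\[
\cE_L=\int_0^1\Big(N|m_\tau'|^2+|E_0|\big(1-|m_\tau|^2\big)^2\Big)\dd s\le N+|E_0| .
\]
Along any path joining the two points, the real number $m(0)$ varies continuously from $1$ to $-1$. At a point where it vanishes, the Sobolev inequality on $(0,1)$ and \eqref{coerM} give
\[
1=(1-|m(0)|)^2\le C\int_0^1\big(|m'|^2+(1-|m|)^2\big)\dd s\le C\,\cE_L .
\]
The result follows from Lemma~\ref{lem:PS} and the mountain pass theorem.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:sol} and~\ref{thm:per}}
For $T\ge2$, let $u_T$ be the bounded solution given by Proposition~\ref{prop:MP} and Lemma~\ref{lem:crit}, and let $\psi_T=e^{i\xi_0s}u_T$. It has zero net current and $T$-periodic modulus. By \eqref{split} and \eqref{coerM},
\begin{equation}\label{bounds}
2c_1\le\mathcal G(\psi_T;(0,T))-TE_0\le2(N+|E_0|),\qquad\int_0^T\fn\dd s\le C .
\end{equation}
In particular $u_T$ is not a ground state. By Theorem~\ref{thm:rig}, $d>\varepsilon_0$ at some point. We translate $u_T$ in $s$ so that this point is $s=0$. By periodicity, \eqref{bounds} still holds, and its integrals may be taken over $(-T/2,T/2)$.

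\begin{proof}[Proof of Theorem~\ref{thm:sol}]
By Lemma~\ref{lem:compact}, every sequence $T_j\to\infty$ has a subsequence along which $u_{T_j}$ converges to a solitary solution. This proves existence, and properties (1)--(3) are contained in Lemma~\ref{lem:props}.

Now let $\psi_j$ be a minimizing sequence for $\cE$ among solitary solutions. By Theorem~\ref{thm:rig} we may translate the $u_j$ so that $d_j(0)\ge\varepsilon_0$. By \eqref{excess}, the integrals $\int_\R\fn_j\dd s$ are bounded. Lemma~\ref{lem:compact} gives a subsequence converging to a solitary solution $\psi$.

The pairs $(m_j',\phi_j)$ are bounded in the Hilbert space of Proposition~\ref{prop:coer}(2), and they converge locally to $(m',\phi)$. Hence they converge weakly. On this space $\int_\R\fp\dd s$ is a continuous non-negative quadratic form, so it is weakly lower semicontinuous. Fatou's lemma applies to $\int_\R\fv\dd s$. By \eqref{excess}, $\cE(\psi)\le\liminf\cE(\psi_j)$, and the infimum is attained.
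\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
In view of \eqref{bounds}, it remains to show that $|u_T|$ depends on $s$ for all large $T$. Otherwise $|u_{T_j}|$ is independent of $s$ along a sequence $T_j\to\infty$. A subsequence then converges to a solitary solution whose modulus is independent of $s$. This contradicts Lemma~\ref{lem:props}.
\end{proof}

\section{Vortex rows along the boundary}\label{sec:rows}

In this section we prove Theorem~\ref{thm:rows} by a Lyapunov-Schmidt argument. The two frequencies of the solution serve as bifurcation parameters, so that $b$ can be kept fixed.

\subsection{Spectral problem on a fixed cell}
By Lemma~\ref{lem:dG}, the equation $\mu(\xi)=b$ has exactly two solutions $\xi_1<\xi_2$, and $\mu'(\xi_j)\ne0$. Let $\varphi_1,\varphi_2$ be the corresponding positive normalized eigenfunctions. For $\omega=(\omega_1,\omega_2)$ near $\omega^0=(\xi_1,\xi_2)$ we put $\ell=\omega_2-\omega_1$, and we look for a solution of the form
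\begin{equation}\label{ansatz}
\psi(s,t)=\epsilon\,e^{i\omega_1s}\,U(\ell s,t/\ell),
\end{equation}
where $U(\sigma,\tau)$ is $2\pi$-periodic in $\sigma$. The dilation in \eqref{ansatz} preserves area, which makes the form domain independent of $\omega$.

Let $Z$ be the real Hilbert space of $2\pi$-periodic functions $U$ such that $U(-\sigma,\tau)=\overline{U(\sigma,\tau)}$, and such that $U$, $(\partial_\sigma-i\tau)U$ and $\partial_\tau U$ are square integrable on $(0,2\pi)\times\R_+$. Let $\mathcal A_\omega:Z\to Z^*$ be the operator associated with the quadratic form
\[
\mathfrak a_\omega(U)=\int_0^{2\pi}\!\!\int_0^\infty\Big(\big|\ell(\partial_\sigma-i\tau)U+i\omega_1U\big|^2+\ell^{-2}|\partial_\tau U|^2-b|U|^2\Big)\dd\tau\dd\sigma .
\]
It depends smoothly on $\omega$. If $U\in Z$ satisfies
\begin{equation}\label{eqU}
\mathcal A_\omega U+b\epsilon^2|U|^2U=0\qquad\text{in }Z^*,
\end{equation}
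then \eqref{ansatz} is a bounded solution of \eqref{GL}. This follows from the symmetry argument in the proof of Lemma~\ref{lem:crit} and from Remark~\ref{rem:reg}.

Put $\ell_0=\xi_2-\xi_1$, $e_1=\varphi_1(\ell_0\tau)$ and $e_2=\varphi_2(\ell_0\tau)e^{i\sigma}$. Let $Z_0\subset Z$ be the $L^2$-orthogonal complement of $e_1$ and $e_2$.

\begin{lem}\label{lem:cell}
We have $\mathcal A_{\omega^0}e_j=0$, and $\mathfrak a_{\omega^0}$ is coercive on $Z_0$. Moreover $\langle\mathcal A_\omega e_1,e_2\rangle=0$ for all $\omega$, and at $\omega=\omega^0$,
\[
\mathrm d_\omega\,\mathfrak a_\omega(e_j)=\mu'(\xi_j)\,\|e_j\|_{L^2}^2\dd\omega_j,\qquad j=1,2 .
\]
\end{lem}

\begin{proof}
The form $\mathfrak a_\omega$ is diagonal with respect to the Fourier modes $e^{in\sigma}$. On the $n$-th mode it is unitarily equivalent to the form of $H(\omega_1+n\ell)-b$. At $\omega^0$, Lemma~\ref{lem:dG} shows that for $n\notin\{0,1\}$ this operator is bounded below by
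\[
\min\{\mu(\xi_1-\ell_0),\mu(\xi_2+\ell_0)\}-b>0 .
\]
For $n\in\{0,1\}$ its first eigenvalue is $0$, and its second one exceeds $1-b$. Thus $\mathfrak a_{\omega^0}\ge c\|\cdot\|_{L^2}^2$ on $Z_0$, which implies coercivity. Finally, $\mathfrak a_\omega(e_j)\ge(\mu(\omega_j)-b)\|e_j\|_{L^2}^2$ with equality at $\omega^0$, so the differentials of the two sides agree there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rows}}
Let $\beta_0\in(0,\frac\pi2)$ be defined by
\[
\varphi_1(t_0)\cos\beta_0=\varphi_2(t_0)\sin\beta_0 .
\]
We insert $U=e_1\cos\beta-e_2\sin\beta+W$, with $W\in Z_0$, in \eqref{eqU}. The left side is a smooth function of $(\epsilon,\beta,\omega,W)$, and it vanishes at $(0,\beta,\omega^0,0)$ for every $\beta$.

Consider its derivative with respect to $(\omega,W)$ at $(0,\beta_0,\omega^0,0)$, in a direction $(\dot\omega,\dot W)$. By Lemma~\ref{lem:cell}, its values on $e_1$ and $e_2$ are
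\[
\cos\beta_0\,\mu'(\xi_1)\|e_1\|_{L^2}^2\,\dot\omega_1\qquad\text{and}\qquad-\sin\beta_0\,\mu'(\xi_2)\|e_2\|_{L^2}^2\,\dot\omega_2 .
\]
These determine $\dot\omega$. The restriction to $Z_0$ then determines $\dot W$, by the Lax-Milgram theorem. The derivative is therefore an isomorphism from $\R^2\times Z_0$ onto $Z^*$.

The implicit function theorem gives solutions $\omega(\epsilon,\beta)$, $W(\epsilon,\beta)$ for $(\epsilon,\beta)$ near $(0,\beta_0)$, with $\omega(0,\beta)=\omega^0$ and $W(0,\beta)=0$. Let $\psi_{\epsilon,\beta}$ be the corresponding solutions of \eqref{GL}. Their moduli are periodic in $s$. By the elliptic estimates, the functions $\psi_{\epsilon,\beta}/\epsilon$ are bounded in $L^\infty$ and in $C^2_{\rm loc}(\overline{\R^2_+})$. Hence they depend continuously on $(\epsilon,\beta)$ in $C^1_{\rm loc}$, with the value
\[
\Psi_\beta=\cos\beta\,\varphi_1(t)e^{i\xi_1s}-\sin\beta\,\varphi_2(t)e^{i\xi_2s}
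\]
at $\epsilon=0$.

By the symmetry imposed in $Z$, the number $\psi_{\epsilon,\beta}(0,t_0)$ is real. The function $\beta\mapsto\Psi_\beta(0,t_0)$ is strictly decreasing and vanishes at $\beta_0$. So for small $\epsilon>0$ there is $\beta(\epsilon)$, tending to $\beta_0$ as $\epsilon\to0$, such that $\psi_{\epsilon,\beta(\epsilon)}(0,t_0)=0$. Since $\Psi_{\beta_0}(\pi/\ell_0,t_0)\ne0$, this solution does not vanish identically on the line $t=t_0$.

It remains to examine the zero when $t_0>0$. The Wronskian $\mathcal W=\varphi_2'\varphi_1-\varphi_2\varphi_1'$ vanishes at $0$ and at infinity, and
\[
\mathcal W'=\ell_0\,(\xi_1+\xi_2-2t)\,\varphi_1\varphi_2
\]
changes sign only once. Hence $\mathcal W>0$ on $(0,\infty)$. At the point $(0,t_0)$,
\[
\partial_s\Psi_{\beta_0}=-i\ell_0\varphi_1(t_0)\cos\beta_0,\qquad\partial_t\Psi_{\beta_0}=-\frac{\mathcal W(t_0)}{\varphi_2(t_0)}\cos\beta_0 .
\]
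These two numbers are linearly independent over $\R$. By the $C^1$ convergence, the zero of $\psi_{\epsilon,\beta(\epsilon)}$ at $(0,t_0)$ is non-degenerate for small $\epsilon$. It is therefore isolated and of degree $\pm1$. \qed

\end{document}
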